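\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,dsfont,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\title[The Multidimensional Inverse First Passage Time Problem]{The Multidimensional Inverse First Passage Time Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{inverse first passage time problem} asks for a barrier that a Brownian motion first reaches at a time with a prescribed law. We solve a multidimensional version, in which $d$ correlated Brownian motions have one barrier each and the barriers depend on time and on an observed Brownian factor. We prescribe an absolutely continuous joint law for the time of the first passage, the coordinate that makes it, and the value of the factor. Such a law is produced by barriers if and only if it is produced by some stopping time, and the passage time is then almost surely unique. The barriers are H\"older continuous where the data are bounded above and below. When the barriers may also depend on earlier passages, every absolutely continuous law on $(0,\infty)^d$ is the joint law of the $d$ passage times, and these times are again unique.

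The scalar obstacle problem of the classical theory is not available for $d\geq2$, and a limit of barrier surfaces need not act as a barrier. We start from the killed Brownian motion of Ettinger, Hening and Wong, send the killing rate to infinity, and identify the limit as a first passage time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $d\geq1$ and $k\geq0$. Let $(X,Y)=(X^1,\dots,X^d,Y)$ be a driftless Brownian motion in $\R^d\times\R^k$ with an invertible covariance matrix and an arbitrary initial law. We normalize $Y$ to be a standard Brownian motion, and we work on $\Omega=C(\R_+,\R^{d+k})$ with the usual augmented filtration. One should think of $X^i$ as the credit index of the $i$th of $d$ firms, or \textit{names}, and of $Y$ as the observed state of the market. Put
\[
\cS:=(0,\infty)\times\R^k,\qquad S_t:=(t,Y_t).
\]
A \textit{barrier} is a Borel map $b=(b_1,\dots,b_d):\cS\to[-\infty,\infty]^d$. It defines the times
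\begin{equation}\label{e:tau}
\tau_i:=\inf\{t>0: X^i_t\leq b_i(S_t)\},\qquad \tau:=\min_i\tau_i .
\end{equation}
We write $I$ for the index with $\tau_I=\tau$, when it is unique. There are three inverse problems attached to these times.
\begin{itemize}
\item The \textit{classical problem}: for $d=1$ and $k=0$, find $b$ such that $\tau$ has a given law.
\item The \textit{first default problem}: find $b$ such that $(I,\tau,Y_\tau)$ has a given law.
\item The \textit{joint default problem}: find barriers, revised after each default, such that all $d$ default times and the market states at those times have a given joint law.
\end{itemize}

The classical problem goes back to Shiryaev and is well understood. Anulova \cite{Anu80} proved existence for reflected Brownian motion. Existence and uniqueness were then obtained through a variational inequality \cite{CCCS06,CCCS11}, optimal stopping \cite{EJ16,DZ26} and optimal transport \cite{BEES18}. Klump and Savov \cite{KS23} treat L\'evy processes and diffusions, and higher regularity is proved in \cite{CCS21}. In another line of work \cite{EEH14,EHW,KK24,Mer26}, the process is killed at a finite rate below the barrier. In all of these papers the unknown is a single function of time and the datum is the law of a single random time.

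The financial questions behind these papers are multidimensional. Hull and White \cite{HW01} introduced correlated credit indices in order to price claims on several names. The application in \cite[Section 6]{EHW} is to a claim on an asset that is correlated with the credit index. A barrier that depends only on time is fixed by the law of its own default time, so it leaves no freedom to match the dependence between defaults, or between a default and the market. Davis and Pistorius \cite{DP15} solved a multivariate variant for laws of generalized frailty type, by keeping the barriers at zero and changing the clocks and the initial law. We know of no earlier existence or uniqueness theorem for general joint laws.

Two features separate the last two problems from the classical one. When $d\geq2$, the distribution function of $X^i$ among the survivors does not solve a closed equation, because the other names also remove mass. When $k\geq1$, Anulova's compactness argument breaks down, because a finely perforated barrier surface can act in the limit as killing at a finite rate.

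There is an evident constraint on the data. Let $\varphi_t$ be the heat kernel on $\R^k$ and let $p(t,\cdot)>0$ be the density of $Y_t$. For a function $f\geq0$ on $\cS$ and $0\leq q<t$, set
\[
R_qf(t,y):=\int_q^t\int_{\R^k}\varphi_{t-s}(y-y')f(s,y')\,dy'ds .
\]
Suppose $\sigma$ is a stopping time of a filtration in which $Y$ is a Brownian motion, and $S_\sigma$ has density $f$ on $\{\sigma<\infty\}$. The strong Markov property gives
\begin{equation}\label{e:potential}
\Pr\{q<\sigma\leq t,\ Y_t\in dy\}=R_qf(t,y)\,dy .
\end{equation}
In particular $\Pr\{\sigma>t,\,Y_t\in dy\}=(p-R_0f)(t,y)\,dy$, so $p-R_0f\geq0$.

\begin{defin}[Compatibility Condition]
A family $g=(g_1,\dots,g_d)$ of nonnegative Borel functions on $\cS$ is compatible if, with $\bar g:=g_1+\dots+g_d$,
\[
G:=p-R_0\bar g\geq0\quad\text{almost everywhere}.
\]
\end{defin}

For $k=0$ this only says that $\int_0^\infty\bar g\leq1$.

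\begin{defin}[Solutions]
A barrier $b$ solves the first default problem for $g$ if almost surely $\tau>0$, the index $I$ is unique on $\{\tau<\infty\}$, and
\[
\Pr\{I=i,\ \tau\in dt,\ Y_\tau\in dy\}=g_i(t,y)\,dt\,dy,\qquad i=1,\dots,d.
\]
\end{defin}

We will also use the killed model of \cite{EHW}. Let $U_1,\dots,U_d$ be independent exponential variables with mean one, independent of $(X,Y)$. For $\lambda>0$ set
\begin{equation}\label{e:soft}
\tau^\lambda_i:=\inf\Big\{t>0:\lambda\int_0^t\1_{\{X^i_s\leq b_i(S_s)\}}\,ds>U_i\Big\},\qquad\tau^\lambda:=\min_i\tau_i^\lambda,
\end{equation}
and let $I^\lambda$ be the minimizing index. We say that $b$ \textit{solves the killed problem with rate $\lambda$} if $(I^\lambda,S_{\tau^\lambda})$ has density $g$ on $\{\tau^\lambda<\infty\}$.

Our main results are the next three theorems.

\begin{theorem}\label{t:main}
\begin{enumerate}[(i)]
\item The first default problem has a solution if and only if $g$ is compatible. The solution can be chosen so that
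\begin{equation}\label{e:attained}
X^I_\tau=b_I(S_\tau)\quad\text{almost surely on }\{\tau<\infty\}.
\end{equation}
\item If $b$ and $b'$ are solutions for $g$ and $g'$, then for every $t>0$,
\begin{equation}\label{e:stability}
\Pr\{\tau\wedge\tau'\leq t<\tau\vee\tau'\}\leq\sum_{i=1}^d\|g_i-g_i'\|_{L^1((0,t)\times\R^k)} .
\end{equation}
If $g=g'$, then $(\tau,I)=(\tau',I')$ almost surely. In particular, for a solution satisfying \eqref{e:attained}, $b_i$ is determined almost everywhere on $\{g_i>0\}$.
\item Suppose $g$ is compatible and $g_i\leq\lambda_0G$ for all $i$. Then the killed problem has a solution for each $\lambda\geq\lambda_0$. For any choice of these solutions, $(\tau^\lambda,I^\lambda)\to(\tau,I)$ in probability as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:reg}
Let $g$ be compatible and let $O\subset\cS$ be open. Suppose that on $O$ the functions $g_1,\dots,g_d$ and $G$ are locally bounded and locally bounded away from zero. Then there is a solution that is finite and locally H\"older continuous on $O$. Every solution that is finite and continuous on $O$ agrees with it there.
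\end{theorem}

We now describe the joint default problem. A \textit{history} is a list $\eta=((i_l,t_l,y_l))_{l\leq m}$ of distinct names, increasing times and points of $\R^k$. A \textit{barrier system} is a family of functions $b_i(t,y;\eta)$, jointly Borel in all arguments. Start with $T_0=0$ and the empty history $\eta_0$, and set
\[
T_{m+1}:=\inf\{t>T_m: X^i_t\leq b_i(t,Y_t;\eta_m)\text{ for some name $i$ not listed in }\eta_m\}.
\]
We require that almost surely $T_m<T_{m+1}<\infty$ and that exactly one name $i$ has its passage time equal to $T_{m+1}$. This name receives the default time $\tau_i:=T_{m+1}$, and $\eta_{m+1}$ is $\eta_m$ followed by $(i,T_{m+1},Y_{T_{m+1}})$.

\begin{theorem}\label{t:joint}
Let $\sigma_1,\dots,\sigma_d$ be finite stopping times of any filtration, on any probability space, in which $Y$ is a Brownian motion with its given initial law. Suppose the law of $(\sigma_i,Y_{\sigma_i})_{i\leq d}$ is absolutely continuous. Then there is a barrier system for which $(\tau_i,Y_{\tau_i})_{i\leq d}$ has this law. Any two such systems give almost surely the same default times.

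In particular, taking $k=0$, every absolutely continuous probability law on $(0,\infty)^d$ is the joint law of the default times of a barrier system.
\end{theorem}

\begin{rema}
The covariance matrix and the initial law are arbitrary and are fixed before the target law is chosen. Absolute continuity is used in the existence proof, and we do not treat singular laws or simultaneous defaults; see Section \ref{s:singular}.
\end{rema}

Several ideas are borrowed. The iteration in Section \ref{s:scheme} is a multi-name form of the one in \cite[Section 3]{EHW}. We take limits of randomized stopping times as in \cite{BC77}, and use essential limits along paths as in \cite{Wal71}. The uniqueness proof adapts Loynes' argument for Root's barrier \cite{Loy70}. Lemma \ref{l:singular} is a parabolic form of {\O}ksendal's theorem that harmonic measure is singular with respect to volume \cite{Oks81}. The comparison in Section \ref{s:reg} is modelled on arguments of Alt and Caffarelli for the obstacle problem \cite{Alt77,Caf98}.

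\medskip
\textbf{Structure of the Paper.} Section \ref{s:direct} collects facts about a fixed Borel barrier. Section \ref{s:scheme} solves the killed problem. In Section \ref{s:existence} we let the killing rate tend to infinity, identify the limit and prove uniqueness, which gives Theorem \ref{t:main}. Theorems \ref{t:reg} and \ref{t:joint} are proved in Sections \ref{s:reg} and \ref{s:joint}. Section \ref{s:app} contains applications, and Section \ref{s:singular} a conjecture.

\medskip
\textbf{List of Notation.}
\begin{itemize}
\item On $\cS$, ``almost everywhere'' (a.e.) refers to Lebesgue measure. Since $Y_t$ has a density, $S$ almost surely spends no time in a given null set.
\item For $k=0$, the space $\R^k$ is a point of mass one and $p=\varphi=1$.
\item The pair $(\tau,I)$ takes values in the one-point compactification of $[0,\infty)\times\{1,\dots,d\}$. Thus $I$ is ignored when $\tau=\infty$.
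\item $W^{2,1}_\ell$ is the space of functions with two space derivatives and one time derivative in $L^\ell$.
\end{itemize}
We use without comment the measurable projection, d\'ebut and optional section theorems \cite{DM78}, and interior estimates and maximum principles for constant coefficient parabolic equations \cite{Lie96}.

\section{The Direct Problem}\label{s:direct}

In this section $\beta:\cS\to[-\infty,\infty]$ is a Borel function and $i$ is a fixed name. We write
\[
\tau[\beta]:=\inf\{t>0:X^i_t\leq\beta(S_t)\}.
\]
The first lemma says that $X^i$ cannot touch $\beta$ without crossing it.

\begin{lemma}\label{l:cross}
Almost surely, $M_{q,q'}:=\inf_{q\leq t\leq q'}(X^i_t-\beta(S_t))\neq0$ for all rationals $0<q<q'$.
\end{lemma}
\begin{proof}
Write $X^i_t=X^i_0+a\cdot(Y_t-Y_0)+cB_t$, where $c>0$ and $B$ is a standard Brownian motion started at zero and independent of $(X_0,Y)$. Then $M_{q,q'}-cB_q$ is a function of $X_0$, $Y$ and the increments of $B$ after time $q$. It is therefore independent of $B_q$, whose law has no atoms.
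\end{proof}

We need two envelopes of $\beta$. Let $W$ be a standard Brownian motion in $\R^k$ started at zero. By Blumenthal's zero-one law, the quantities
\[
\beta^*(t,y):=\lim_{\delta\downarrow0}\sup_{0\leq u<\delta}\beta(t+u,y+W_u),\qquad
\tilde\beta(t,y):=\lim_{\delta\downarrow0}\esssup_{0<u<\delta}\beta(t+u,y+W_u)
\]
are almost surely constant. The function $\beta^*$ is universally measurable, and $\tilde\beta$ is Borel by Fubini's theorem. If $T$ is a stopping time, the strong Markov property shows that almost surely on $\{0<T<\infty\}$,
\begin{equation}\label{e:env}
\beta^*(S_T)=\lim_{\delta\downarrow0}\sup_{0\leq u<\delta}\beta(S_{T+u}),\qquad
\tilde\beta(S_T)=\lim_{\delta\downarrow0}\esssup_{0<u<\delta}\beta(S_{T+u}).
\end{equation}

\begin{lemma}\label{l:star}
Almost surely $X^i_{\tau[\beta]}\leq\beta^*(S_{\tau[\beta]})$ on $\{0<\tau[\beta]<\infty\}$. For every stopping time $T$, almost surely $\tau[\beta]\leq T$ on $\{0<T<\infty,\ X^i_T\leq\beta^*(S_T)\}$.
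\end{lemma}
\begin{proof}
The first claim follows from \eqref{e:env} and the continuity of $X^i$. On the event in the second claim, \eqref{e:env} gives $M_{q,q'}\leq0$ for all rationals with $0<q<T<q'$. By Lemma \ref{l:cross} the inequality is strict, so $\tau[\beta]\leq q'$. Now let $q'\downarrow T$.
\end{proof}

Killing at a finite rate does not see null sets. Its natural limit is therefore the \textit{penetration time}
\[
\pi[\beta]:=\inf\Big\{t>0:\int_0^t\1_{\{X^i_s<\beta(S_s)\}}\,ds>0\Big\}.
\]
The next lemma turns this into a first passage time.

\begin{lemma}\label{l:tilde}
We have $\beta\leq\tilde\beta$ a.e., and $\tau[\tilde\beta]=\pi[\beta]$ almost surely. Writing $\pi$ for this time, $X^i_\pi\leq\tilde\beta(S_\pi)$ almost surely on $\{0<\pi<\infty\}$.
\end{lemma}
\begin{proof}
Fix a rational $r$. On each path, almost every point of $\{t:\beta(S_t)>r\}$ is a right density point of this set. By \eqref{e:env} at fixed times, Fubini's theorem and $p>0$, we get $\tilde\beta\geq r$ a.e.\ on $\{\beta>r\}$. Hence $\beta\leq\tilde\beta$ a.e., and this gives $\tau[\tilde\beta]\leq\pi[\beta]$.

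Consider the optional set $\{(t,\omega):0<t<\pi[\beta],\ X^i_t<\tilde\beta(S_t)\}$. If it were not evanescent, the section theorem would give a stopping time $T$ whose graph lies in it and with $\Pr\{T<\infty\}>0$. By \eqref{e:env} and continuity, $X^i$ would spend positive time below $\beta(S)$ immediately after $T$. This contradicts $T<\pi[\beta]$. So $X^i_t\geq\tilde\beta(S_t)$ for all $0<t<\pi[\beta]$. By Lemma \ref{l:cross} applied to $\tilde\beta$, equality cannot occur. Thus $\tau[\tilde\beta]\geq\pi[\beta]$.

The last claim is \eqref{e:env} at $T=\pi$.
\end{proof}

The following lemma will prevent a barrier from overtaking the process with a jump.

\begin{lemma}\label{l:singular}
Let $F\subset\cS$ be Borel, let $q>0$, and let $T:=\inf\{t\geq q:S_t\in F\}$. The measure $A\mapsto\Pr\{T<\infty,\ S_T\in A\cap F\}$ is singular with respect to Lebesgue measure.
\end{lemma}
\begin{proof}
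Let $(t_0,y_0)$, with $t_0>q$, be a density point of $F$ for the boxes
\[
K_\rho:=\{(t,y):|t-t_0|\leq\rho^2,\ |y-y_0|\leq\rho\}.
\]
Let $\gamma(\rho)$ be the supremum, over starting points on $\partial K_{2\rho}$, of the probability that $S$ reaches $K_\rho$ with no earlier visit to $F$. We claim that $\gamma(\rho)\to0$ as $\rho\to0$.

Fix $c\in(0,1)$. Let $\eps(c)$ be the probability that $Y$ moves a distance $\rho$ within time $c\rho^2$. It does not depend on $\rho$, and it tends to zero with $c$. Outside this event, $S$ stays in $K_{3\rho}\setminus K_\rho$ during that time. At an independent uniform time in $[c\rho^2/2,c\rho^2]$, the position of $S$ has a density bounded by $C_c\,\rho^{-k-2}$. Hence
\[
\gamma(\rho)\leq\eps(c)+C_c\,\rho^{-k-2}|K_{3\rho}\setminus F| .
\]
Letting $\rho\to0$ and then $c\to0$ proves the claim.

Let $H_\rho$ be the first time after $q$ at which $S\in K_\rho$, and let $a(\rho):=\Pr\{H_\rho\leq T,\ H_\rho<\infty\}$. If $4\rho^2<t_0-q$, then $S$ enters $K_{2\rho}$ through its boundary. The strong Markov property then gives $a(\rho)\leq\gamma(\rho)a(2\rho)$. Therefore
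\[
\Pr\{T<\infty,\ S_T\in K_{2^{-n}}\}\leq a(2^{-n})=o(2^{-n(k+2)}).
\]
By Lebesgue's differentiation theorem for parabolic boxes, the absolutely continuous part of the law of $S_T$ has density zero a.e.\ on $F$.
\end{proof}

The last lemma concerns ties. It is the only place in Sections \ref{s:direct}--\ref{s:existence} where we need more than the nondegeneracy of each pair $(X^i,Y)$.

\begin{lemma}\label{l:ties}
For every barrier $b$ and all $i\neq j$,
\[
\Pr\{0<\tau_i=\tau_j<\infty,\ X^i_{\tau_i}=b_i(S_{\tau_i})\}=0.
\]
\end{lemma}
\begin{proof}
The covariance is invertible. So, on an enlarged space, we can write $X^i=\Gamma^i+\eps B^i$ and $X^j=\Gamma^j+\eps B^j$ with $\eps>0$, where $B^i$, $B^j$ and $(\Gamma^i,\Gamma^j,Y)$ are independent and $B^i,B^j$ are standard Brownian motions. Condition on $(\Gamma^i,\Gamma^j,Y)$. Then $\tau_i$ and $\tau_j$ are independent, so they can only agree at one of the countably many atoms of the law of $\tau_j$. At each such time $t>0$ we have $X^i_t\neq b_i(S_t)$ almost surely.
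\end{proof}

\section{Approximate Scheme}\label{s:scheme}

Fix a barrier $b$ and a rate $\lambda$. Given $(X,Y)$, the probability that $\tau^\lambda>t$ is
\[
Z_t:=\exp\Big(-\lambda\sum_{i=1}^d\int_0^t\1_{\{X^i_s\leq b_i(S_s)\}}\,ds\Big).
\]
The pair $(X^i_t,Y_t)$ has a density. So there are Borel functions $u_i\geq0$ such that
\[
\E[Z_t;\,X^i_t\in dx,\,Y_t\in dy]\,dt=u_i(t,x,y)\,dt\,dx\,dy .
\]
On $\{\tau^\lambda<\infty\}$ we have $X^{I^\lambda}_{\tau^\lambda}\leq b_{I^\lambda}(S_{\tau^\lambda})$ almost surely, and
\begin{equation}\label{e:flux}
\Pr\{I^\lambda=i,\ \tau^\lambda\in dt,\ Y_{\tau^\lambda}\in dy\}=\Big(\lambda\int_{-\infty}^{b_i(t,y)}u_i(t,x,y)\,dx\Big)dt\,dy .
\end{equation}

\begin{prop}[Solvability of the Killed Problem]\label{p:soft}
If $g$ is compatible and $g_i\leq\lambda G$ a.e.\ for all $i$, then the killed problem with rate $\lambda$ has a solution.
\end{prop}
\begin{proof}
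Start from $b^{(0)}\equiv-\infty$. Given $b^{(m)}$, let $Z^{(m)}$ and $u_i^{(m)}$ be the associated objects, and define
\[
b_i^{(m+1)}(t,y):=\inf\Big\{r\in\R:\lambda\int_{-\infty}^ru_i^{(m)}(t,x,y)\,dx\geq g_i(t,y)\Big\},\qquad\inf\emptyset:=\infty .
\]
Then, a.e.\ on $\cS$,
\begin{equation}\label{e:step}
\lambda\int_{-\infty}^{b_i^{(m+1)}}u_i^{(m)}\,dx=g_i\wedge\lambda\int_\R u_i^{(m)}\,dx .
\end{equation}
Raising $b^{(m)}$ lowers $Z^{(m)}$ and $u_i^{(m)}$, and this raises $b^{(m+1)}$. By induction, $b^{(m)}$ increases a.e.\ to $b:=\sup_mb^{(m)}$. Since $(X^i_t,Y_t)$ has a density, $X^i$ spends no time on the graph of $b_i$. Hence $Z^{(m)}\downarrow Z$ and $u_i^{(m)}\downarrow u_i$ a.e., where $Z$ and $u_i$ belong to $b$. Dominated convergence in \eqref{e:step} gives
\begin{equation}\label{e:limit}
\lambda\int_{-\infty}^{b_i}u_i\,dx=g_i\wedge\lambda\int_\R u_i\,dx .
\end{equation}
By \eqref{e:flux}, the density of $S_{\tau^\lambda}$ is at most $\bar g$. Then \eqref{e:potential} gives $\int_\R u_i\,dx\geq G$. So the right side of \eqref{e:limit} equals $g_i$.
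\end{proof}

General compatible data can be approximated from below by data of this kind.

\begin{corr}\label{c:approx}
Let $g$ be compatible and put $g^n_i:=(1-\frac1n)\,g_i\1_{\{\bar g\leq np\}}$. The killed problem for $g^n$ with rate $n^2$ has a solution.
\end{corr}
\begin{proof}
We have $p-R_0\bar g^n\geq p-(1-\frac1n)(p-G)\geq p/n$, while $g_i^n\leq np$. Apply Proposition \ref{p:soft}.
\end{proof}

\section{Existence and Uniqueness}\label{s:existence}

\subsection{Convergence of the killed problems}\label{ss:conv}

Let $g$ be compatible. Suppose that
\begin{equation}\label{e:seq}
g_i^n\leq g_i,\qquad g_i^n\to g_i\ \text{a.e.},\qquad\lambda_n\to\infty,
\end{equation}
and that $b^n$ solves the killed problem for $g^n$ with rate $\lambda_n$. Denote the killing time and name by $(\tau^n,I^n)$, and let $\Q^n$ be the law of $(\omega,\tau^n,I^n)$, where $\omega=(X,Y)$. The first marginal is fixed and $(\tau^n,I^n)$ lies in a compact space, so the sequence $(\Q^n)$ is tight.

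\begin{prop}\label{p:conv}
Suppose $\Q^n$ converges weakly to the law $\Q$ of a triple $(\omega,\hat\tau,\hat I)$, and put $\beta_i:=\limsup_nb_i^n$. Then $\omega$ has law $\Pr$, the pair $(\hat I,S_{\hat\tau})$ has density $g$ on $\{\hat\tau<\infty\}$, and $\Q$-almost surely
\begin{align}
X^{\hat I}_{\hat\tau}&\leq\beta_{\hat I}(S_{\hat\tau})&&\text{if }\hat\tau<\infty,\label{e:below}\\
X^i_t&\geq\beta_i(S_t)&&\text{for all $i$ and almost every }t<\hat\tau.\label{e:above}
\end{align}
\end{prop}
\begin{proof}
The first two claims follow by testing against continuous functions, with compact support in $[0,\infty)\times\R^k$ for the second. In particular $\hat\tau$ has no atoms in $[0,\infty)$.

To prove \eqref{e:below}, fix $i$ and $m$ and put $\beta^m:=\sup_{n\geq m}b^n_i$. Let $K\subset\cS$ be a compact set on which $\beta^m$ is continuous. The event
\[
A:=\{\hat I=i,\ S_{\hat\tau}\in K,\ X^i_{\hat\tau}\leq\beta^m(S_{\hat\tau})\}
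\]
is closed, and $\Q^n(A)=\int_Kg_i^n$ for $n\geq m$. Hence
\[
\Q(A)\geq\int_Kg_i=\Q\{\hat I=i,\ S_{\hat\tau}\in K\}.
\]
By Lusin's theorem such sets $K$ exhaust the measure $g_i\,dt\,dy$. Letting $m\to\infty$ gives \eqref{e:below}.

To prove \eqref{e:above}, fix $i$ and a rational $r$. Define $V^n$ and $V$ on $\cS$ by
\begin{align*}
V^n(t,y)\,dy&=\Pr\{\tau^n>t,\ X^i_t\leq r,\ Y_t\in dy\},\\
V(t,y)\,dy&=\Q\{\hat\tau>t,\ X^i_t\leq r,\ Y_t\in dy\}.
\end{align*}
For rational $q>0$ and $t>q$, define $V^n_q$ and $V_q$ in the same way, with $\{\tau^n>q\}$ and $\{\hat\tau>q\}$ in place of $\{\tau^n>t\}$ and $\{\hat\tau>t\}$. By the Markov property we may take
\[
V_q^n(t,y)=\E\big[\1_{\{\tau^n>q\}}\,\kappa_{t-q,y}(X^i_q,Y_q)\big],
\]
where $\kappa_{t-q,y}$ is a bounded continuous function, namely an integral of a Gaussian kernel. Since $\Q\{\hat\tau=q\}=0$, these functions converge at every point. They are bounded by $p$, and the measures $V_q^n(t,y)\,dy$ converge weakly to $V_q(t,y)\,dy$. So $V_q^n\to V_q$ a.e.

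The density of $S_{\tau^n}$ is at most $\bar g$. Thus \eqref{e:potential} gives a bound whose error term does not depend on $n$:
\[
V^n_q\leq V^n+R_q\bar g\quad\text{a.e.\ on }\{t>q\}.
\]
At a point where $\beta_i>r$, we have $b_i^n>r$ for infinitely many $n$. For those $n$, formula \eqref{e:flux} gives $V^n\leq g_i/\lambda_n$, outside a fixed null set. It follows that
\[
V\leq V_q\leq R_q\bar g\quad\text{a.e.\ on }\{\beta_i>r,\ t>q\}.
\]
Since $R_0\bar g\leq p<\infty$ a.e., we have $R_q\bar g(t,y)\to0$ as $q\uparrow t$, for a.e.\ $(t,y)$. So $V=0$ a.e.\ on $\{\beta_i>r\}$. This holds for every rational $r$, which proves \eqref{e:above}.
\end{proof}

\subsection{Consistency of the limit}\label{ss:cons}

The limiting time $\hat\tau$ might a priori be randomized. We show that it is a first passage time.

\begin{prop}\label{p:cons}
Suppose a triple $(\omega,\hat\tau,\hat I)$ and a barrier $\beta$ have the properties in the conclusion of Proposition \ref{p:conv}. Then $b:=(\tilde\beta_1,\dots,\tilde\beta_d)$ solves the first default problem for $g$. It satisfies \eqref{e:attained}, and $(\tau,I)=(\hat\tau,\hat I)$ almost surely.
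\end{prop}
\begin{proof}
By \eqref{e:above} and Lemma \ref{l:tilde}, $\tau_i\geq\hat\tau$ for all $i$. The law of $S_{\hat\tau}$ is absolutely continuous and $\beta_i\leq b_i$ a.e. So \eqref{e:below} gives $X^{\hat I}_{\hat\tau}\leq b_{\hat I}(S_{\hat\tau})$ on $\{\hat\tau<\infty\}$. As $\hat\tau>0$, we conclude that $\tau=\hat\tau$, and that $\tau_{\hat I}=\tau$ when $\tau<\infty$.

Next we show that the last inequality is an equality. Suppose that $X^i_\tau<r<b_i(S_\tau)$ for some name $i$ and rational $r$, and let $F:=\{b_i>r\}$. Choose a rational $q\in(0,\tau)$ such that $X^i<r$ on $[q,\tau]$. For $t\in[q,\tau)$ we have $b_i(S_t)<X^i_t<r$. Thus $\tau$ is the first time after $q$ at which $S$ lies in $F$, and $S_\tau\in F$. By Lemma \ref{l:singular}, $S_\tau$ then almost surely belongs to a null set that depends only on $(i,r,q)$. The law of $S_\tau$ is absolutely continuous, so this event has probability zero.

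Hence $X^{\hat I}_\tau=b_{\hat I}(S_\tau)$. By Lemma \ref{l:ties}, no other name has its passage time equal to $\tau$. So $I$ is unique and equals $\hat I$.
\end{proof}

\subsection{Uniqueness}\label{ss:uniq}

\begin{prop}\label{p:uniq}
If $b$ and $b'$ are solutions for $g$ and $g'$, then \eqref{e:stability} holds. If $g=g'$, then $(\tau,I)=(\tau',I')$ almost surely.
\end{prop}
\begin{proof}
Let
\[
K:=\{(i,s)\in\{1,\dots,d\}\times\cS:\ b_i^*(s)\geq(b_i')^*(s)\},
\]
and let $T:=\tau\wedge\tau'$. We work on $\{T<\infty\}$ and ignore null sets.

Suppose that $\tau=T$ and $(I,S_T)\notin K$. By the first part of Lemma \ref{l:star},
\[
X^I_T\leq b_I^*(S_T)<(b'_I)^*(S_T).
\]
The second part gives $\tau'_I\leq T$. Hence $\tau'=T$ and $I'=I$. In the same way, if $\tau'=T$ and $(I',S_T)\in K$, then $\tau=T$ and $I=I'$. It follows that $\{T\leq t\}$ is covered by the two events
\[
A_t:=\{\tau\leq t,\ (I,S_\tau)\in K\},\qquad A_t':=\{\tau'\leq t,\ (I',S_{\tau'})\notin K\}.
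\]
Therefore
\[
\Pr\{T\leq t\}\leq\Pr(A_t)+\Pr(A'_t)\leq\sum_i\int_0^t\int_{\R^k}g_i\vee g_i' .
\]
The left side of \eqref{e:stability} equals $2\Pr\{T\leq t\}-\Pr\{\tau\leq t\}-\Pr\{\tau'\leq t\}$, so \eqref{e:stability} follows.

If $g=g'$, then $\tau=\tau'$ almost surely. The events $A_t$ and $A_t'$ cover $\{\tau\leq t\}$, and their probabilities add up to $\Pr\{\tau\leq t\}$. So $A_t\cap A'_t$ is null. On the rest of $\{\tau\leq t\}$ we have already seen that $I=I'$.
\end{proof}

\subsection{The solution to the first default problem}\label{ss:sol}

\begin{proof}[Proof of Theorem \ref{t:main}]
Compatibility is necessary by \eqref{e:potential}. If $g$ is compatible, Corollary \ref{c:approx} provides a sequence satisfying \eqref{e:seq}. Applying Propositions \ref{p:conv} and \ref{p:cons} to a weakly convergent subsequence proves (i). Part (ii) is Proposition \ref{p:uniq}.

Now take any sequence as in Section \ref{ss:conv}. By Propositions \ref{p:cons} and \ref{p:uniq}, every limit point of $(\Q^n)$ is the law $\Q$ of $(\omega,\tau(\omega),I(\omega))$. So the whole sequence converges to $\Q$. By Lusin's theorem, there are closed sets $C\subset\Omega$ of probability arbitrarily close to one on which $\xi:=(\tau,I)$ is continuous. For $\delta>0$, the set $\{(\omega,z):\omega\in C,\ \operatorname{dist}(z,\xi(\omega))\geq\delta\}$ is closed and $\Q$-null, so its $\Q^n$-measure tends to zero. Thus $(\tau^n,I^n)\to(\tau,I)$ in probability. Taking $g^n=g$ and using Proposition \ref{p:soft} proves (iii).
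\end{proof}

\begin{rema}\label{r:meas}
Since the whole sequence converges, Propositions \ref{p:conv} and \ref{p:cons} apply without passing to a subsequence. A solution is therefore given by the formula
\[
b_i=\tilde\beta_i,\qquad\beta_i=\limsup_nb_i^n,
\]
where $b^n$ is constructed in Corollary \ref{c:approx}. Suppose that $g$ and the initial law depend in a Borel way on a parameter. The densities $u_i^{(m)}$ can then be chosen jointly Borel, and every other step preserves joint measurability. So $b$ can be chosen jointly Borel in $(t,y)$ and the parameter.
\end{rema}

\section{Regularity of the Barriers}\label{s:reg}

In this section we prove Theorem \ref{t:reg}. Let $b$ be a solution satisfying \eqref{e:attained}. Let $u(t,x,y)$ be the density of $\Pr\{\tau>t,\,X_t\in dx,\,Y_t\in dy\}$, and for $s=(t,y)\in\cS$ put
\[
V_i(s,r):=\int_{\{x_i\leq r\}}u(t,x,y)\,dx .
\]
Let $\cL$ be $\partial_t$ minus the generator of $(X,Y)$. Let $\cL_i$ be the corresponding operator for $(X^i,Y)$, acting in the variables $(t,r,y)$. For a point $z_0$ with time coordinate $t_0$, we write $C_\rho(z_0)$ for the backward cylinder of radius $\rho$ and height $\rho^2$ with top center $z_0$. We write $\Psi$ for the sum of $t_0-t$ and the squared spatial distance to $z_0$. Then $\Psi\geq\rho^2$ on the parabolic boundary of $C_\rho(z_0)$, and $\cL\Psi$ and $\cL_i\Psi$ are constants.

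The goal is the inequality $\partial_rV_i\geq cV_i^\theta$ with $\theta<1$. It forces $V_i$ to grow at a definite rate above the barrier.

\subsection{The equation for $V_i$}

Apply It\^o's formula to $\int_{X^i_t}^\infty\psi(S_t,r)\,dr$, where $\psi$ is a test function. This gives, in the sense of distributions,
\[
\cL_iV_i=-f_i,\qquad\text{where}\quad f_i(s,r)\,ds:=\Pr\{S_\tau\in ds,\ X^i_\tau\leq r\}.
\]
By \eqref{e:attained},
\begin{equation}\label{e:f}
g_i\1_{\{r>b_i\}}\leq f_i\leq\bar g .
\end{equation}
Also $0\leq V_i\leq p$. Interior estimates show that $V_i\in W^{2,1}_{\ell,\mathrm{loc}}(O\times\R)$ for every $\ell<\infty$. Hence $V_i$ and its spatial gradient are locally H\"older continuous, uniformly in $r$. It follows that $V_i\to G$ as $r\to\infty$ and $V_i\to0$ as $r\to-\infty$, locally uniformly on $O$. Here $G$ denotes the continuous version.

For $s\in O$ define
\[
\beta_i(s):=\inf\{r:V_i(s,r)>0\}.
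\]
This function is upper semicontinuous, and $V_i(s,r)>0$ exactly when $r>\beta_i(s)$. Since $G>0$, it is locally bounded above.

We claim that $\beta_i=b_i$ a.e.\ on $O$. Survivors lie above the barrier, so $V_i=0$ a.e.\ on $\{r\leq b_i\}$. On the other hand, $\cL_iV_i=0$ a.e.\ on $\{V_i=0\}$, as for any Sobolev function. So \eqref{e:f} forces $V_i>0$ a.e.\ on $\{r>b_i\}$. This proves the claim. In particular, locally in $s$ and uniformly in $r$,
\begin{equation}\label{e:nondeg}
\cL_iV_i\leq-c<0\quad\text{a.e.\ on }\{V_i>0\}.
\end{equation}

The function $\beta_i$ is also locally bounded below. Suppose $V_i(z_0)>0$, and fix a small $\rho$. For small $\eps$, the function $V_i-\eps\Psi$ is a subsolution on $C_\rho(z_0)\cap\{V_i>0\}$ by \eqref{e:nondeg}. It is positive at $z_0$ and nonpositive where $V_i=0$. By the maximum principle, $V_i>\eps\rho^2$ somewhere on the parabolic boundary of $C_\rho(z_0)$. This is impossible when the $r$-coordinate of $z_0$ is very negative.

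\subsection{Positivity of the density}

The set
\[
D:=\{(t,x,y):(t,y)\in O,\ x_i>\beta_i(t,y)\text{ for all }i\}
\]
is open. By \eqref{e:attained} and the claim above, $(\tau,X_\tau,Y_\tau)\notin D$ almost surely. So $\cL u=0$ in $D$, and we take $u$ smooth there. We show that $u>0$ in $D$.

Fix $s_0\in O$ and put $K:=\prod_i[\beta_i(s_0)+\eps,M]$. For a.e.\ $s=(t,y)$,
\[
\int_Ku(t,x,y)\,dx\geq G(s)-\sum_i\big(V_i(s,\beta_i(s_0)+\eps)+G(s)-V_i(s,M)\big).
\]
Both sides are continuous near $s_0$, so the inequality holds at $s_0$. There the right side is positive if $\eps$ is small and $M$ is large. Thus $u$ does not vanish identically on the part of $D$ above $s_0$. That part is connected and lies in a single time slice. By the strong maximum principle, $u$ is positive on all of it.

\subsection{Growth away from the barrier}

Fix $i$ and compact sets $N'\subset\operatorname{int}N\subset N\subset O$. Choose $M$ such that $|\beta_j|\leq M$ on $N$ for all $j$. We apply Lemma \ref{l:grad} to a cutoff of $V_i$, after a linear change of the space variables. This gives
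\[
|\nabla V_i|^2\leq CV_i\quad\text{on }N\times[-M-2,M+2].
\]
Let $\Sigma_i$ be the covariance matrix of $(X^i,Y)$. Where $V_i>0$,
\[
\cL_i(V_i^\theta)=\theta V_i^{\theta-1}\Big(\cL_iV_i+(1-\theta)\frac{\nabla V_i\cdot\Sigma_i\nabla V_i}{2V_i}\Big).
\]
Recall \eqref{e:nondeg} and that $V_i$ is bounded on $N\times\R$. We can therefore choose $\theta\in(0,1)$ close to one and $c_1>0$ such that
\begin{equation}\label{e:power}
\cL_i(V_i^\theta)\leq-c_1\quad\text{a.e.\ on }\{V_i>0\}\cap\big(N\times[-M-2,M+2]\big).
\end{equation}

Now regard $V_i$ as a function of $(t,x,y)$, with $r=x_i$. Take $z_0=(t_0,x^0,y_0)$ such that
\[
(t_0,y_0)\in N',\qquad\beta_i(t_0,y_0)<x_i^0\leq M+1,\qquad x_j^0\in[M+2,M+3]\quad(j\neq i).
\]
Fix $\rho\leq1$ so small that all the cylinders $C_\rho(z_0)$ lie above $N$. Then $C_\rho(z_0)\cap\{V_i>0\}\subset D$. On this set consider
\[
w:=Au-V_i^\theta+\eps\Psi .
\]
By \eqref{e:power} we can fix $\eps>0$ such that $\cL w\geq0$, whatever the constant $A>0$.

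As $V_i\to0$ we have $\liminf w\geq0$. On the parabolic boundary of the cylinder, $w\geq0$ wherever $V_i^\theta\leq\eps\rho^2$. The remaining points of that boundary lie in
\[
\{(t,y)\in N,\ V_i^\theta\geq\eps\rho^2,\ x_i\leq M+2,\ x_j\in[M+1,M+4]\text{ for }j\neq i\}.
\]
This is a compact subset of $D$, so $u$ has a positive minimum on it. Hence $w\geq0$ at these points too, for a large $A$ that does not depend on $z_0$. The minimum principle gives
\[
Au(z_0)\geq V_i(z_0)^\theta .
\]
Integrate over $x_j^0\in[M+2,M+3]$ for $j\neq i$. Since $\partial_rV_i$ is continuous, we obtain $A\,\partial_rV_i\geq V_i^\theta$ for $s\in\operatorname{int}N'$ and $\beta_i(s)<r\leq M+1$. Therefore
\begin{equation}\label{e:growth}
V_i(s,r)\geq c_2\,(r-\beta_i(s))^{1/(1-\theta)}\quad\text{for these }s\text{ and }r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Let $s,s'\in\operatorname{int}N'$ with $\beta_i(s)<\beta_i(s')$, and take $r=\beta_i(s')$ in \eqref{e:growth}. Since $V_i(s',r)=0$,
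\[
c_2\,(\beta_i(s')-\beta_i(s))^{1/(1-\theta)}\leq V_i(s,r)-V_i(s',r).
\]
As $V_i$ is locally H\"older continuous, so is $\beta_i$.

Extend $\beta_i$ by $b_i$ outside $O$. Then $\beta=b$ a.e., so $(\omega,\tau,I)$ and $\beta$ satisfy \eqref{e:below} and \eqref{e:above}. By Proposition \ref{p:cons}, $\tilde\beta$ is a solution, and $\tilde\beta=\beta$ on $O$ by continuity.

Finally, a solution that is finite and continuous on $O$ satisfies \eqref{e:attained} on $\{S_\tau\in O\}$. By Theorem \ref{t:main}(ii), two such solutions agree a.e.\ on $O$, and hence everywhere on $O$.
\end{proof}

\section{The Joint Default Problem}\label{s:joint}

\begin{proof}[Proof of Theorem \ref{t:joint}]
By absolute continuity, the times $\sigma_i$ are almost surely positive and distinct. Arrange them as $\hat T_1<\dots<\hat T_d$, put $\hat T_0:=0$, and let $\hat\eta_m$ be the history of the first $m$ of them. We construct the barriers for histories of length $m$ by induction on $m$. Suppose that $\eta_m$ has been defined and has the same law as $\hat\eta_m$. This is trivial for $m=0$.

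Consider the conditional law, given $\hat\eta_m=\eta$, of the next name together with $(\hat T_{m+1}-\hat T_m,\,Y_{\hat T_{m+1}})$. For almost every $\eta$ it has a density $g^\eta=(g_i^\eta)$, indexed by the names not listed in $\eta$. We choose this density jointly Borel. The process $Y_{\hat T_m+\cdot}$ is a Brownian motion in the shifted filtration. In that filtration $\hat\eta_m$ is known at time zero and $\hat T_{m+1}-\hat T_m$ is a stopping time. So by \eqref{e:potential}, for almost every $\eta$, the data $g^\eta$ are compatible for $Y$ started at the last market state $y_m$ in $\eta$. For $m=0$, the starting law is that of $Y_0$.

Let $\mu^\eta$ be a regular conditional law of $(X_{T_m},Y_{T_m})$ given $\eta_m=\eta$. By the strong Markov property, given $\eta_m=\eta$, the process $(X,Y)_{T_m+\cdot}$ is a Brownian motion with initial law $\mu^\eta$. Its $Y$-component starts at $y_m$ when $m\geq1$.

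Apply Theorem \ref{t:main} to the surviving names, with initial law $\mu^\eta$ and data $g^\eta$. By Remark \ref{r:meas}, we obtain solutions $b^\eta$ that are jointly Borel in $\eta$ and $(t,y)$. For $t>t_m$ put
\[
b_i(t,y;\eta):=b_i^\eta(t-t_m,y),
\]
with $t_0:=0$, and use the value $-\infty$ for all other arguments and on the exceptional set of $\eta$. Given $\eta_m=\eta$, the next default then has conditional density $g^\eta$, which has total mass one, and there is no tie. So $\eta_{m+1}$ has the law of $\hat\eta_{m+1}$. This completes the induction.

For uniqueness, suppose two systems produce the required law and have almost surely the same $\eta_m$. Given $\eta_m=\eta$, both solve the first default problem for $\mu^\eta$ and $g^\eta$. By Theorem \ref{t:main}(ii), they have almost surely the same $\eta_{m+1}$.

For $k=0$, any positive random vector consists of stopping times of the filtration in which it is known at time zero. This gives the last assertion.
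\end{proof}

\section{Applications to Mathematical Finance}\label{s:app}

In a \textit{reduced-form} model, name $i$ defaults at a prescribed rate $h_i(t,Y_t)$. In a \textit{structural} model it defaults at a first passage time. Duffie and Lando \cite{DL01} showed that a structural model with an imperfectly observed index has a default intensity. Our results go in the opposite direction.

\begin{corr}
Let $h_1,\dots,h_d$ be bounded positive Borel functions on $\cS$ that are locally bounded away from zero. There is a unique continuous barrier $b:\cS\to\R^d$ for which $(I,\tau,Y_\tau)$ has the same law as in the reduced-form model with rates $h_i$. For this barrier, every bounded Borel function $F$ and every $T>0$,
\[
\E\big[F(Y_T)\1_{\{\tau>T\}}\big]=\E\Big[F(Y_T)\exp\Big(-\sum_i\int_0^Th_i(S_t)\,dt\Big)\Big].
\]
\end{corr}
\begin{proof}
In the reduced-form model $g_i=h_iG$, and $e^{-Ct}p\leq G\leq p$. Apply Theorem \ref{t:reg} with $O=\cS$. The formula follows from \eqref{e:potential}.
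\end{proof}

In the setting of \cite[Section 6]{EHW}, the asset price is a function of $(t,Y_t)$. The corollary then shows that one barrier surface reproduces the prices of all defaultable European claims on the asset, at all maturities, for any correlation in $(-1,1)$.

The method also treats a single Brownian motion between two barriers. This is the drift-diffusion model of binary decisions, for which time-dependent barriers have been fitted numerically in \cite{Zha14}.

\begin{corr}
Let $B$ be a one-dimensional Brownian motion, and let $g_-,g_+\geq0$ satisfy $\int_0^\infty(g_-+g_+)\leq1$. There are Borel functions $a_-,a_+:(0,\infty)\to[-\infty,\infty]$ such that the first exit of $B_t$ from $(a_-(t),a_+(t))$ occurs through $a_\pm$ with density $g_\pm$. The exit time and the side are almost surely unique.
\end{corr}
\begin{proof}
Take $k=0$, $X=(B,-B)$ and $b=(a_-,-a_+)$. Sections \ref{s:direct}--\ref{s:existence} apply unchanged, except for the use of Lemma \ref{l:ties} to exclude ties in Proposition \ref{p:cons}. At a tie, the last claim of Lemma \ref{l:tilde} gives $a_+(\tau)\leq B_\tau\leq a_-(\tau)$. For $0<t<\tau$ we have $a_-(t)<a_+(t)$. So $\tau$ is the smallest element of the fixed set $\{a_-\geq a_+\}$. This has probability zero, because $\tau$ has no finite atoms.
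\end{proof}

\section{Singular Laws}\label{s:singular}

The argument of Proposition \ref{p:uniq} does not use densities, so uniqueness holds for singular laws as well. Our existence proof uses absolute continuity twice: to approximate by the killed problem, and to exclude ties. For a single name there are no ties, and for $k=0$ existence is known for all laws \cite{EJ16,BEES18}. This suggests the following statement, which we have not proved.

\begin{conj}
Let $d=1$, and let $\sigma>0$ be any stopping time of a filtration in which $Y$ is a Brownian motion. Then there is a Borel barrier such that the law of $S_\tau$ on $\{\tau<\infty\}$ equals the law of $S_\sigma$ on $\{\sigma<\infty\}$.
\end{conj}

\appendix

\section{A Gradient Estimate}

Estimates of the following kind are standard for obstacle problems. We include a proof because the right side is only bounded and no sign is assumed on the time derivative.

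\begin{lemma}\label{l:grad}
Let $w\geq0$ be compactly supported, with $w\in W^{2,1}_\ell(\R\times\R^n)$ for all $\ell<\infty$. Suppose that $|\partial_tw-\frac12\Delta w|\leq M$ a.e., where $M>0$. Then $|\nabla w|^2\leq C_nMw$.
\end{lemma}
\begin{proof}
It is enough to consider the origin. Put $w_0:=w(0,0)$. Let $\xi$ be a standard Gaussian vector in $\R^n$, and set
\[
H(\delta):=\E\,w(-\delta,\sqrt\delta\,\xi),\qquad J(\delta):=\E\big[|\xi|^4w(-\delta,\sqrt\delta\,\xi)\big].
\]
Duhamel's formula gives $|w(t,z)-\E\,w(t-\delta,z+\sqrt\delta\,\xi)|\leq M\delta$. In particular $H(\delta)\leq w_0+M\delta$.

Let $\xi'$ be an independent copy of $\xi$ and put $\zeta:=(\xi+\sqrt{15}\,\xi')/4$. Then $\xi=(\zeta+\sqrt{15}\,\zeta')/4$, where $\zeta$ and $\zeta'$ are independent standard Gaussian vectors. Hence $|\xi|^4\leq|\zeta|^4/32+8|\zeta'|^4$. Using Duhamel's formula between the times $-16\delta$ and $-\delta$, we find
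\begin{align*}
J(\delta)&\leq\E\big[|\xi|^4w(-16\delta,4\sqrt\delta\,\zeta)\big]+CM\delta\\
&\leq\tfrac1{32}J(16\delta)+CH(16\delta)+CM\delta\\
&\leq\tfrac1{32}J(16\delta)+C(w_0+M\delta).
\end{align*}
Since $J$ is bounded and $16<32$, iteration gives $J(\delta)\leq C(w_0+M\delta)$.

Finally, differentiate Duhamel's formula in space and use $|\xi|\leq1+|\xi|^4$:
\[
|\nabla w(0,0)|\leq\delta^{-1/2}\big(H(\delta)+J(\delta)\big)+CM\sqrt\delta\leq C\big(w_0\delta^{-1/2}+M\sqrt\delta\big).
\]
Take $\delta=w_0/M$, or let $\delta\to0$ if $w_0=0$.
\end{proof}

\end{document}
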